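\documentclass[letterpaper,11pt]{article}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}
\newtheorem{defi}{Definition}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{Stochastic Block Model Likelihoods:\\ A Decidable Complexity Dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the complexity of the likelihood of every stochastic block model with rational parameters. The model is fixed, the input is a graph, and the task is to compute exactly the probability that the model generates that graph. Equivalently, we compute induced densities in a fixed step graphon. The problem is solvable in polynomial time when the model satisfies a decidable condition, and is \#P-hard when it does not. If no edge probability equals $1$, the condition says that the matrix of odds is block-rank-$1$. In particular, the planted partition model is hard for every choice of two distinct probabilities in $(0,1)$.

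The likelihood is a weighted counting CSP in which every pair of variables has to be constrained, so the known dichotomies do not apply to it. We adapt the balance criterion of Cai, Chen and Lu by trading the dense part of the interaction for a group of external fields. Balance under all these fields turns out to be both necessary and sufficient.
\end{abstract}

\section{Introduction}

The exact complexity of counting with local constraints has been classified in several broad settings. Graph homomorphisms were treated by Dyer and Greenhill~\cite{DG} and, with non-negative weights, by Bulatov and Grohe~\cite{BG}. For the counting Constraint Satisfaction Problem (\#CSP) there are dichotomies without weights~\cite{Bul,DR}, with non-negative weights~\cite{CCL} and with complex weights~\cite{CC}. The last criterion was recently shown to be decidable~\cite{LM}. In all of these settings an instance is free to leave a pair of variables unconstrained.

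This paper concerns a basic partition function that lacks this freedom. A \emph{stochastic block model}~\cite{HLL} consists of a finite set $D$ of classes, a positive probability vector $\pi$ on $D$, and a symmetric matrix $P\in[0,1]^{D\times D}$. Every vertex draws a class from $\pi$. Two vertices with classes $a$ and $b$ are then joined with probability $P(a,b)$, independently of all other pairs. The \emph{likelihood} of a simple graph $G=(V,E)$ is
\begin{equation}\label{eq:L}
L(G)=\sum_{\sigma:V\to D}\ \prod_{v\in V}\pi(\sigma_v)\prod_{uv\in E}P(\sigma_u,\sigma_v)\prod_{uv\notin E}\big(1-P(\sigma_u,\sigma_v)\big),
\end{equation}
where $uv$ ranges over unordered pairs of distinct vertices. In the theory of graph limits, $L(G)$ is the induced density of $G$ in a step graphon~\cite{LovBook}. In statistics, the difficulty of evaluating it is the usual reason for turning to Monte Carlo and variational methods~\cite{SN,DPR}. To our knowledge it was not known for which models this difficulty is real.

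Two lines of work come closest. If the last product in (\ref{eq:L}) is deleted, we get a weighted homomorphism count, which is tractable when $P$ is block-rank-$1$ and \#P-hard otherwise~\cite{BG,GCD}. If we only ask how many terms of (\ref{eq:L}) are nonzero, we get the problem of counting matrix partitions~\cite{HHN}. G\"obel et al.~\cite{GGMRY} classified its list version, and Dyer, Goldberg and Richerby~\cite{DGR} treated four classes without lists. Neither line deals with weights on both edges and non-edges.

Our starting point is the criterion of Cai, Chen and Lu~\cite{CCL} for non-negative \#CSP. They call a language \emph{balanced} if every matrix of partial sums of every instance is block-rank-$1$. A violation gives a hardness gadget. In the absence of violations, all partial sums can be recovered from one-variable functions that are computed one variable at a time.

The obstacle to using this criterion is the following. Suppose that $P<1$, and rewrite a term of (\ref{eq:L}) as a product of the \emph{odds} $P/(1-P)$ over the edges, times a product of $1-P$ over \emph{all} pairs. The first product is an ordinary \#CSP. The second, which we call the \emph{mean field}, couples any two gadgets that we place in the same graph. It also couples any two copies of one gadget, so thickening and interpolation do not work in their usual form.

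We show that the mean field can be exchanged for \emph{external fields}, that is, for vertex weights taken from the multiplicative group generated by the rows of $1-P$. When $P$ has both $0$s and $1$s, this exchange is possible only after the vertices are confined to suitable lists of classes. We call the model \emph{balanced} if the odds are balanced under every external field, on every family of lists that the model itself can enforce (Definition~\ref{def:bal}).

\begin{theo}[Main]\label{thm:main}
For a block model with rational parameters, $L$ is computable in polynomial time if the model is balanced, and is \#P-hard otherwise.
\end{theo}

For most models of interest the criterion is explicit.

\begin{theo}\label{thm:odds}
A model in which no entry of $P$ equals $1$ is balanced if and only if its matrix of odds $P(a,b)/(1-P(a,b))$ is block-rank-$1$.
\end{theo}

Thus, when all probabilities lie in $(0,1)$, the tractable models are exactly those with odds $\xi_a\xi_b$. These are the $\beta$-models~\cite{CDS} with finitely many parameter values. The planted partition model with distinct inner and outer probabilities in $(0,1)$ is \#P-hard. By complementation, so is the planted clique model in which each vertex joins the clique independently. For general models the external fields cannot be dropped from the definition, as an example in Section~\ref{sec:odds} shows.

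The hardness proof has two main ingredients. First, we replace each vertex by $p^2$ copies and count modulo the prime $p$. By Fermat's little theorem, this lets us raise the odds on any pair to any power while the mean field stays as it was. Second, we use these powers to pin many additional vertices. Their mean field acts on the rest of the graph as an external field that we control, and this allows us to divide the mean field out. The algorithm runs the second step backwards. It also needs a cover of the assignments by polynomially many boxes in which every assignment is covered only a bounded number of times.

Several tools are borrowed. The summation scheme of Lemma~\ref{lem:sum} and the gadget of Section~\ref{sec:gadget} come from~\cite{CCL}; we only add vertex weights. Pure submatrices and the branching steps of Lemma~\ref{lem:cover} follow~\cite{FHKM,GGMRY}, and gadget vertices are used to impose lists in~\cite{DGR}. Interpolation of class sizes appears in~\cite{BM}. Counting fixed points modulo $p$ is standard in modular counting~\cite{FJ}, and blow-ups that impose an edge and a non-edge together are known for decision problems~\cite{BK}. We also prove that balance is decidable. That proof combines the sixth-power method of~\cite{DR,CCL} with the graph algebras of Lov\'asz and Szegedy~\cite{Lov,LS}.

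Our results concern exact computation for undirected graphs. We do not treat approximation, irrational parameters, or models with more than two edge labels.

\section{Preliminaries}

A non-negative matrix is \emph{rectangular} if no $2\times2$ submatrix has exactly three positive entries. Its positive entries then form blocks with pairwise disjoint row sets and column sets. It is \emph{block-rank-$1$} if, in addition, every block has rank one. This holds if and only if any two rows are proportional or orthogonal, and likewise for columns. Both properties survive scaling rows and columns by positive numbers.

Reductions are polynomial-time Turing reductions. All numbers lie in a fixed real number field generated by square roots of rationals. For a positive vector $b\in\mathbb{R}^\Omega$ and $\bt\in\mathbb{Z}^\Omega$, write $b^{\bt}=\prod_\omega b(\omega)^{t_\omega}$.

\begin{lemm}\label{lem:interp}
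Let $\Omega$ be fixed, and let $b_1,\ldots,b_N\in\mathbb{R}^\Omega$ be given distinct positive vectors. From the values $\sum_i S_ib_i^{\bt}$ for $\bt\in\{0,\ldots,N-1\}^\Omega$ one can compute all $S_i$ in polynomial time.
\end{lemm}
\begin{proof}
For each $i$, some product of $N-1$ linear polynomials vanishes at every $b_j$ with $j\ne i$ but not at $b_i$. Expand it into monomials.
\end{proof}

\subsection{Basic Results on Homomorphisms and CSPs}

We use the theorem of Bulatov and Grohe~\cite{BG} in its vertex-weighted form.

\begin{theo}[\cite{BG,GCD}]\label{thm:bg}
Let $A$ be a symmetric non-negative matrix and $\nu$ a positive vector, both with algebraic entries. If $A$ is not block-rank-$1$, then it is \#P-hard to compute, for a given graph $J$,
\[
Z_{A,\nu}(J)=\sum_{\xi}\prod_{v\in V(J)}\nu(\xi_v)\prod_{uv\in E(J)}A(\xi_u,\xi_v).
\]
\end{theo}

A finite set $\Gamma$ of relations on a finite domain is \emph{strongly rectangular} if, for every instance and any two disjoint nonempty sets of variables, the matrix that counts solutions with prescribed values on the two sets is rectangular.

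\begin{theo}[\cite{BD06,BD07,DR}]\label{thm:mal}
$\Gamma$ is strongly rectangular if and only if it has a Mal'tsev polymorphism, so this property is decidable. For every fixed such $\Gamma$, one can in polynomial time extend a partial assignment of an instance to a solution, or find that no extension exists.
\end{theo}

\subsection{Block Models and Families of Lists}

Fix a model $(D,\pi,P)$ with rational parameters, and let $d=|D|$. Put $w_1=P$ and $w_0=1-P$. Write $G(u,v)=1$ for an edge and $G(u,v)=0$ for a non-edge, so that the pair $uv$ contributes $w_{G(u,v)}(\sigma_u,\sigma_v)$ to (\ref{eq:L}). An entry of $P$ is \emph{fractional} if it lies in $(0,1)$. Define
\[
\theta^+=w_1/w_0,\qquad \theta^-=w_0/w_1\qquad\text{on fractional entries,}
\]
and let $\theta^+=\theta^-=0$ on all other entries.

A \emph{list} is a nonempty subset of $D$, and $P[X,Y]$ is the submatrix with rows $X$ and columns $Y$. A submatrix is \emph{pure} if it does not contain both a $0$ and a $1$. A nonempty family $\cL$ of lists is \emph{pure} if $P[X,Y]$ is pure for all $X,Y\in\cL$, including $X=Y$. For such a family we set
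\[
K(\cL)=\{a\in D: P[a,X]\text{ is pure for every }X\in\cL\}.
\]
This set contains every list of $\cL$. Let $c(X,Y)=1$ if $P[X,Y]$ contains a $1$, and $c(X,Y)=0$ otherwise. With $c=c(X,Y)$, the following holds on $X\times Y$:
\begin{equation}\label{eq:default}
w_c>0,\qquad w_1=w_0\theta^+\ \text{ if }c=0,\qquad w_0=w_1\theta^-\ \text{ if }c=1.
\end{equation}

\begin{defi}
A class $a$ \emph{separates} $b$ from $X$ if $P(a,b)\in\{0,1\}$ and this number does not occur in $P[a,X]$. A pure family $\cL$ is \emph{closed} if, for all $X\in\cL$ and $b\notin X$, some $a\in K(\cL)$ separates $b$ from $X$. It is \emph{complete} if it is closed and the union of its lists is $K(\cL)$.
\end{defi}

\begin{lemm}\label{lem:complete}
Every closed family $\cL$ is contained in a complete family $\cL'$ with $K(\cL')=K(\cL)$.
\end{lemm}
\begin{proof}
Let $K=K(\cL)$. For each $a\in K$ add the list
\[
X_a=\{b\in K:\text{ for all }y\in K,\ P(y,b)\text{ is fractional or equals }P(y,a)\},
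\]
which contains $a$. For $y\in K$, every $0$ or $1$ in $P[y,X_a]$ equals $P(y,a)$. Hence $P[y,X_a]$ is pure, and so is $P[Y,X_a]$ for $Y\in\cL$. Every $0$ or $1$ in $P[X_{a'},X_a]$ equals $P(a',a)$. So the new family is pure and has the same set $K$.

If $b\in K\setminus X_a$, a class $y$ that witnesses $b\notin X_a$ separates $b$ from $X_a$. If $b\notin K$, some $Y\in\cL$ contains $y_0,y_1$ with $P(y_e,b)=e$ for $e=0,1$. As $P[Y,a]$ is pure, $P(y_e,a)\ne e$ for some $e$, and this $y_e$ separates $b$ from $X_a$.
\end{proof}

Closed families arise as follows. Let $S$ be a finite set, let $\varepsilon:S\times S\to\{0,1\}$ be symmetric, and let $A\subseteq D$. Given nonempty sets $E_{s,a}\subseteq\{0,1\}$ for $s\in S$ and $a\in A$, put
\[
D_s=\{b\in D:P(a,b)\notin E_{s,a}\text{ for all }a\in A\}.
\]
A \emph{system} is a tuple $Q=(Q_s)_{s\in S}$ of possibly empty sets $Q_s\subseteq D_s$ such that $w_{\varepsilon(s,t)}>0$ on $Q_s\times Q_t$ for all $s,t\in S$. Inclusions and intersections of tuples are taken coordinatewise. A tuple of lists is called pure or closed if the family of its members is.

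\begin{lemm}\label{lem:closed}
\emph{(A)} A maximal system $Q$ with no empty member is closed, and $A\subseteq K(Q)$.

\emph{(B)} If $Q,Q'$ are closed tuples on the same index set and $Q\cap Q'$ has no empty member, then $Q\cap Q'$ is closed and $K(Q\cap Q')\supseteq K(Q)\cup K(Q')$.
\end{lemm}
\begin{proof}
(A) The tuple is pure. For $a\in A$, the row $P[a,Q_s]$ avoids $E_{s,a}$, so $A\subseteq K(Q)$. Let $b\notin Q_s$. If $b\notin D_s$, then a member of $A$ separates $b$ from $Q_s$. If $P(a,b)=1-\varepsilon(s,t)$ for some $t$ and some $a\in Q_t$, then $a$ does. Otherwise $b\in K(Q)$, and maximality forces $P(b,b)=1-\varepsilon(s,s)$. Then $b$ separates itself from $Q_s$.

(B) Shrinking the lists preserves purity and can only enlarge $K$. A class that separates $b$ from a list also separates it from every sublist.
\end{proof}

\subsection{Reduction from Augmented Graphs}

An \emph{augmented graph} $(G,I)$ is a graph $G$, now with a bit $G(v,v)$ at every vertex, together with a multiset $I$ of constraints $\theta^\pm(\sigma_u,\sigma_v)$, where $u=v$ is allowed. Let $F_I(\sigma)$ be the product of these constraints, and set
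\[
L(G,I)=\sum_{\sigma:V\to D}F_I(\sigma)\prod_v\Big(\pi(\sigma_v)\cdot\mathbf{1}\big[w_{G(v,v)}(\sigma_v,\sigma_v)>0\big]\Big)\prod_{uv}w_{G(u,v)}(\sigma_u,\sigma_v).
\]
We prove the following in Section~\ref{sec:aug}.

\begin{lemm}\label{lem:aug}
Computing $L(G,I)$ for augmented graphs reduces to computing $L$ for simple graphs.
\end{lemm}

\section{A Dichotomy for Block Models and its Decidability}

Let $\cL$ be a complete family. Its \emph{nodes} are the elements of $\Omega=\{(X,a):a\in X\in\cL\}$. For nodes $\omega=(X,a)$ and $\omega'=(Y,b)$ define the positive numbers
\[
\beta(\omega,\omega')=w_{c(X,Y)}(a,b),\qquad \mu(\omega)=\pi(a)\big/\sqrt{\beta(\omega,\omega)}.
\]
The \emph{fields} of $\cL$ are the positive vectors
\[
\varphi_{\mm}(\omega)=\prod_{\omega'\in\Omega}\beta(\omega,\omega')^{m_{\omega'}},\qquad \mm\in\mathbb{Z}^\Omega.
\]
They form a group $T$ under coordinatewise multiplication.

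An \emph{instance} $H$ over $\cL$ has finitely many variables $v$, each with a list $X(v)\in\cL$. Its constraints have the form $\theta^\pm(\sigma_u,\sigma_v)$, with $u=v$ allowed, or $\theta^\pm(a,\sigma_v)$ with $a\in K(\cL)$. An assignment chooses $\sigma_v\in X(v)$ for each $v$, and we identify $\sigma_v$ with the node $(X(v),\sigma_v)$. Let $F_H(\sigma)$ be the product of the constraints. For a field $\varphi$, put
\[
Z(H;\varphi)=\sum_\sigma F_H(\sigma)\prod_v\mu(\sigma_v)\varphi(\sigma_v).
\]

\begin{defi}[Balance]\label{def:bal}
A complete family $\cL$ is \emph{balanced} if the following matrix is block-rank-$1$ for every field $\varphi$, every instance $H$, and all disjoint nonempty sets $U,W$ of variables. Its rows and columns are the assignments $\alpha$ of $U$ and $\gamma$ of $W$, and
\begin{equation}\label{eq:M}
M(\alpha,\gamma)=\sum_{\sigma|_U=\alpha,\ \sigma|_W=\gamma}F_H(\sigma)\prod_{v\notin U\cup W}\mu(\sigma_v)\varphi(\sigma_v).
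\end{equation}
The model is \emph{balanced} if all its complete families are.
\end{defi}

Let $\Gamma_\cL$ be the set of relations on $\Omega$ that consists of the sets $\{X\}\times X$ and the supports of the constraints, each restricted to given lists. In an instance of $\Gamma_\cL$, a variable that occurs in a constraint is thereby given a list, and two different lists make the instance unsatisfiable. The remaining variables are free. Hence all matrices (\ref{eq:M}) are rectangular if and only if $\Gamma_\cL$ is strongly rectangular.

Theorem~\ref{thm:main} is the conjunction of the next two lemmas. The first is proved in Sections~\ref{sec:field} and~\ref{sec:alg}, and the second in Section~\ref{sec:hard}.

\begin{lemm}\label{lem:poly}
The likelihood of a balanced model is computable in polynomial time.
\end{lemm}

\begin{lemm}\label{lem:hard}
The likelihood of a model that is not balanced is \#P-hard.
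\end{lemm}

Although balance quantifies over infinitely many instances and fields, it can be tested. We show this in Section~\ref{sec:dec}.

\begin{theo}\label{thm:dec}
There is an algorithm that decides, given $(D,\pi,P)$, whether the model is balanced.
\end{theo}

\section{Field Representation}\label{sec:field}

Fix a complete family $\cL$. For $\mm,\mm'\in\mathbb{Z}^\Omega$ put
\[
\la\mm,\mm'\ra=\prod_{\omega,\omega'}\beta(\omega,\omega')^{m_\omega m'_{\omega'}}=\varphi_{\mm}^{\,\mm'},\qquad q(\mm)=\la\mm,\mm\ra^{1/2}.
\]
The pairing is symmetric, and
\begin{equation}\label{eq:q}
q(\mm+\mm')=q(\mm)\,q(\mm')\,\la\mm,\mm'\ra.
\end{equation}
If $\varphi_{\mm}=\varphi_{\mm'}$, then $\la\mm,\mm\ra=\la\mm',\mm\ra=\la\mm',\mm'\ra$. So $q(\mm)$ depends only on the field $\psi=\varphi_{\mm}$, and we also write it as $q(\psi)$.

For an assignment $\sigma$, let $\nn=\nn(\sigma)$ count how often each node is used. The number $\la\nn,\nn\ra$ is the product of $\beta$ over all ordered pairs of variables, equal pairs included. Therefore
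\begin{equation}\label{eq:mf}
\prod_v\pi(\sigma_v)\prod_{uv}\beta(\sigma_u,\sigma_v)=\mu^{\nn}q(\nn).
\end{equation}
Apart from the vertex weights $\mu$, the mean field is thus a function of the field $\varphi_{\nn}$ that the assignment generates. We first evaluate $Z$ under one field, by the method of~\cite{CCL}.

\begin{lemm}\label{lem:sum}
Let $\cL$ be balanced. Given $H$ and $\bt\in\mathbb{N}^\Omega$ in unary, one can compute $Z(H;\varphi_{\bt})$ in polynomial time.
\end{lemm}
\begin{proof}
Number the variables $1,\ldots,N$, and let $F(\sigma)$ be the summand of $Z(H;\varphi_{\bt})$. Let $F_i(\sigma_1,\ldots,\sigma_i)$ be the sum of $F$ over the last $N-i$ variables. Whenever $F_i(\mathbf{u},a)>0$, set
\[
\tau_i(a)=F_i(\mathbf{u},a)/F_{i-1}(\mathbf{u}).
\]
This does not depend on $\mathbf{u}$. Indeed, for $i\ge2$ the matrix $F_i(\mathbf{u},a)$ is a rescaling of (\ref{eq:M}), so two rows that are positive in column $a$ are proportional. For every $\sigma$ with $F(\sigma)>0$ we obtain
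\begin{equation}\label{eq:tau}
F_i(\sigma_1,\ldots,\sigma_i)=F(\sigma)\Big/\prod_{j>i}\tau_j(\sigma_j)=F_0\prod_{j\le i}\tau_j(\sigma_j).
\end{equation}

We compute $\tau_N,\ldots,\tau_1$ in this order, using Theorem~\ref{thm:mal} for $\Gamma_\cL$ to find assignments of positive weight. To get $\tau_i(a)$, find such an assignment with $\sigma_i=a$, and let $\mathbf{u}$ be its first $i-1$ values. If none exists, $\tau_i(a)$ is not needed. For each $b$, try to extend $(\mathbf{u},b)$. Then $F_i(\mathbf{u},b)$ is zero if this fails, and is given by the first equality of (\ref{eq:tau}) otherwise. Summing over $b$ gives $F_{i-1}(\mathbf{u})$, and hence $\tau_i(a)$. At the end we have $F_0=Z(H;\varphi_{\bt})$. Every $\tau_i(a)$ is a ratio of two partial sums, so all numbers have polynomial size.
\end{proof}

\begin{lemm}\label{lem:box}
Let $\cL$ be a balanced complete family. Suppose we are given a simple graph $G$, a multiset $I$ of constraints $\theta^\pm(\sigma_u,\sigma_v)$, values in $K(\cL)$ for a set of \emph{pinned} vertices, and lists in $\cL$ for the other vertices. For an assignment from these lists, multiply those factors of \emph{(\ref{eq:L})} and of $F_I$ that involve an unpinned vertex. The sum of these products is computable in polynomial time.
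\end{lemm}
\begin{proof}
Give each pinned vertex a list of $\cL$ that contains its value, and let $\kk\in\mathbb{N}^\Omega$ count the resulting nodes. By (\ref{eq:default}), the factor of each pair is $\beta$, possibly multiplied by $\theta^+$ or $\theta^-$. Collect these extra factors and those from $I$ into an instance $H$ on the unpinned vertices. By (\ref{eq:mf}), the required sum is
\[
\sum_\sigma F_H(\sigma)\,\mu^{\nn}q(\nn)\la\nn,\kk\ra=\sum_\psi q(\psi)\,\psi^{\kk}S_\psi,
\qquad\text{where }S_\psi=\sum_{\sigma:\,\varphi_{\nn(\sigma)}=\psi}F_H(\sigma)\mu^{\nn(\sigma)}.
\]
There are polynomially many count vectors $\nn$, so we can list the possible $\psi$ and the numbers $q(\psi)$. Since $Z(H;\varphi_{\bt})=\sum_\psi S_\psi\psi^{\bt}$, Lemmas~\ref{lem:sum} and~\ref{lem:interp} give all the $S_\psi$.
\end{proof}

\section{Tractability: The Counting Algorithm}\label{sec:alg}

We now prove Lemma~\ref{lem:poly}. Assume that the model is balanced. It then has the following property.
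\begin{quote}
(R)\quad If $\{X,Y\}$ is a pure family, then no $2\times2$ submatrix of $P[X,Y]$ has exactly three fractional entries.
\end{quote}
To see this, view $(X,Y)$ as a system with $A=\emptyset$ and $\varepsilon=c$, and extend it to a maximal system $(X',Y')$. By Lemmas~\ref{lem:closed} and~\ref{lem:complete}, $X'$ and $Y'$ belong to a complete family. The instance with a single constraint $\theta^+$ shows that $\theta^+$ is rectangular on $X'\times Y'$.

Let $G$ be the input. An assignment is \emph{admissible} if its term in (\ref{eq:L}) is positive. A \emph{box} $B$ gives each vertex a list $B(v)$, and it \emph{contains} $\sigma$ if $\sigma_v\in B(v)$ for all $v$.

\subsection{Covering by Pure Boxes}

\begin{lemm}\label{lem:cover}
In polynomial time one can construct a collection of pure boxes such that every admissible assignment is contained in one of them.
\end{lemm}
\begin{proof}
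We refine the cover in a bounded number of rounds. Each round replaces a box by polynomially many sub-boxes. A list is \emph{present} in a box if some vertex has it.

\emph{Step 1: rows and columns.} Branch over the image $S\subseteq D$ of the assignment and over a vertex $v_a$ of class $a$ for each $a\in S$. Give $v_a$ the list $\{a\}$. Give every other vertex $v$ the list of all $b\in S$ such that $w_{G(v,v_a)}(a,b)>0$ for all $a\in S$. Discard the branch if a list is empty. For present lists $X,Y$, every row of $P[X,Y]$ is now pure, and by symmetry so is every column. This persists when lists shrink.

If $P[X,Y]$ is impure, let $X_e$ and $Y_e$ be the sets of its rows and columns that contain the entry $e\in\{0,1\}$. The sets $X_0,X_1$ are disjoint and nonempty, as are $Y_0,Y_1$. All entries of $P[X_0,Y_1]$ and $P[X_1,Y_0]$ are fractional.

\emph{Step 2: diagonal blocks.} Let $X$ be present with $P[X,X]$ impure, so that $Y_e=X_e$. Suppose that some $x\in X$ lies outside $X_0\cup X_1$. Choose $a,b\in X_0$ with $P(a,b)=0$. Then the family $\{\{x,a\},\{x,b\}\}$ is pure and violates (R). So $X=X_0\cup X_1$.

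Next suppose that $P(a,a)$ is fractional for some $a\in X_0$. Choose $b\in X_0$ with $P(a,b)=0$, and any $a'\in X_1$. Then $\{\{a,a'\},\{a,b\}\}$ is pure and violates (R). So the diagonal is $0$ on $X_0$, and symmetrically it is $1$ on $X_1$.

An admissible assignment therefore splits the vertices with list $X$ into a part with no clique of size $d+1$ and a part with no independent set of size $d+1$. By Ramsey's theorem, two such splits of a vertex set disagree on fewer than $2\cdot4^d$ vertices. Every vertex set thus has polynomially many splits, and we can list them by adding one vertex at a time. Branch over the splits, giving the two parts the lists $X_0$ and $X_1$. Both $P[X_0,X_0]$ and $P[X_1,X_1]$ are pure. After we have treated every $X$ once, all diagonal blocks are pure.

\emph{Step 3: other blocks.} Let $X,Y$ be present with $P[X,Y]$ impure. Neither list contains the other. A $2\times2$ submatrix with three fractional entries is pure, and its row set and column set have pure diagonal blocks. So (R) forbids all such submatrices of $P[X,Y]$.

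Take an entry $P(a,b)=0$ of $P[X,Y]$ and a column $b'\in Y_1$. A row $x\notin X_0\cup X_1$ would give the forbidden submatrix $P[\{x,a\},\{b,b'\}]$. Hence $X=X_0\cup X_1$, and likewise $Y=Y_0\cup Y_1$. If $P(a,y)$ were fractional for some $y\in Y_0$, then $P[\{a,a'\},\{b,y\}]$ would be forbidden for any $a'\in X_1$. Since $a$ can be any member of $X_0$, the block $P[X_0,Y_0]$ is identically $0$. In the same way $P[X_1,Y_1]$ is identically $1$.

Go through the vertices $u$ with list $X$. For each of them branch on $e\in\{0,1\}$ and give $u$ the list $X_e$. Every $v$ that still has the list $Y$ and satisfies $G(u,v)\ne e$ then receives the list $Y_{1-e}$. No admissible assignment is lost. Stop a branch as soon as $X$ or $Y$ is absent. A vertex keeps the list $Y$ in at most one of the two branches, so each level of the branching tree has at most $|V|$ internal nodes. The tree therefore has polynomial size.

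We treat the impure pairs $\{X,Y\}$ in order of non-increasing $|X|+|Y|$. A treated pair cannot become present again. If it did, the two vertices concerned would have had, one round earlier, an impure pair of lists that is the same or has larger total size. That pair had also been treated, and so was absent by induction. At the end every box is pure.
\end{proof}

\subsection{Bounding the Overlaps}

The lists in Lemma~\ref{lem:cover} need not form closed families, so Lemma~\ref{lem:box} does not yet apply. We will enlarge the boxes, and we need to control how they overlap.

Call a box \emph{consistent} if, for all $u\ne v$ and $a\in B(u)$, there is $b\in B(v)$ with $w_{G(u,v)}(a,b)>0$. Let $B\vee B'$ be the box with lists $B(v)\cup B'(v)$.

\begin{lemm}\label{lem:join}
Let $B,B'$ be consistent pure boxes in which the same family $\cL$ of lists is present. If they contain a common assignment $\sigma$, then $B\vee B'$ is pure.
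\end{lemm}
\begin{proof}
Fix a vertex $u$, and write $X=B(u)$, $X'=B'(u)$ and $x=\sigma_u$. We first show that $P[X\cup X',Y]$ is pure for every $Y\in\cL$.

Suppose not. After exchanging $B$ and $B'$ if necessary, some row $a\in X$ has a $0$ in $Y$ and some row $a'\in X'$ has a $1$ in $Y$. As $x\in X\cap X'$, the row $P[x,Y]$ is entirely fractional. By (R), $P[a,Y]$ is identically $0$ and $P[a',Y]$ is identically $1$. Choose $v$ with $B(v)=Y$. We have $v\ne u$, since $Y=X$ would make $P(a,x)$ both $0$ and fractional. Consistency of $B$ at $a$ shows that $G(u,v)=0$.

Put $z=\sigma_v$ and $Y'=B'(v)$, so that $z\in Y\cap Y'$. Consistency of $B'$ gives $z'\in Y'$ with $P(a',z')<1$. The pure block $P[X',Y']$ contains $P(a',z)=1$, so $P(a',z')$ is fractional and $P(x,z')\ne0$. By (R) on rows $x,a'$ and columns $z,z'$, we get $P(x,z')=1$. Now $P[X,Y']$ contains both $P(a,z)=0$ and $P(x,z')=1$. This contradicts the purity of $\cL$.

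Next let $v$ be any vertex, and write $Y=B(v)$, $Y'=B'(v)$ and $y=\sigma_v$. Suppose that $P[X\cup X',Y\cup Y']$ is impure. By the first part, applied to $u$ and to $v$, a $0$ and a $1$ must lie in opposite blocks, and the other two blocks must be entirely fractional. After renaming, $P(a,b)=0$ for some $a\in X$ and $b\in Y$, while $P[X',Y]$ and $P[X,Y']$ are fractional. Then $P[\{x,a\},\{y,b\}]$ violates (R).
\end{proof}

\subsection{The Algorithm}

Given a box $B$, repeatedly delete values that violate consistency, and call the result $B^\circ$. No admissible assignment is lost. If a list becomes empty, we discard $B$.

Start with the boxes of Lemma~\ref{lem:cover}. Enlarge each of them, one value at a time, to a maximal pure box. While the collection has two members $B_1,B_2$ for which $B_1^\circ\vee B_2^\circ$ is pure, replace them by one maximal pure box that contains $B_1^\circ\vee B_2^\circ$. Each replacement reduces the number of boxes. The final collection $\cB$ is therefore found in polynomial time, and it still covers all admissible assignments.

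By Lemma~\ref{lem:join}, the members $B$ that contain a given admissible assignment have pairwise different families of lists in $B^\circ$. So there are at most $\kappa=2^{2^d}$ of them. Write $L(G;B)$ for the part of (\ref{eq:L}) contributed by a box $B$. Inclusion and exclusion give
\[
L(G)=\sum_{\mathcal{J}\subseteq\cB,\ 1\le|\mathcal{J}|\le\kappa}(-1)^{|\mathcal{J}|+1}\,L\Big(G;\bigcap\mathcal{J}\Big),
\]
a sum with polynomially many terms.

A maximal pure box is a maximal system for $S=V$, $A=\emptyset$ and $\varepsilon(u,v)=c(B(u),B(v))$. By Lemma~\ref{lem:closed}, each intersection with no empty list is closed. Its lists belong to a complete family by Lemma~\ref{lem:complete}, and that family is balanced. So Lemma~\ref{lem:box} evaluates every term, and Lemma~\ref{lem:poly} is proved.

\section{Decidability of the Dichotomy}\label{sec:dec}

We prove Theorem~\ref{thm:dec}. There are finitely many complete families, so it suffices to treat one family $\cL$. By Theorem~\ref{thm:mal} we can test whether all matrices (\ref{eq:M}) are rectangular. Assume that they are.

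\subsection{Reduction to Two Variables}

As in~\cite{CCL}, it is enough to consider $|U|=|W|=1$. Suppose that all these matrices are block-rank-$1$, and let $M$ be a matrix (\ref{eq:M}) with $|W|=1$. Gluing two copies of $H$ along $U$ realizes $M^{\mathrm{T}}\Delta M$, with $\Delta$ positive and diagonal, as a matrix of two single variables. By the Cauchy--Schwarz inequality, any two columns of $M$ are then proportional or orthogonal. This settles the case $|W|=1$, which is all that (\ref{eq:tau}) needs.

For general $W$, number the variables of $U\cup W$ first. By the second equality in (\ref{eq:tau}), $M$ is a product of one-variable functions on its support. As $M$ is rectangular, it is block-rank-$1$.

\subsection{Reformulation in the Sixth Power}

A rectangular matrix is block-rank-$1$ if and only if
\[
M(a,b)^2M(a',b')^2M(a,b')M(a',b)=M(a,b')^2M(a',b)^2M(a,b)M(a',b')
\]
for all rows $a,a'$ and columns $b,b'$~\cite{DR}. Fix lists $X,Y$ and values $a,a'\in X$ and $b,b'\in Y$. Form the \emph{sixth power} by replacing each list by its sixth Cartesian power, and each constraint function, as well as $\mu$ and $\varphi$, by its product over the six coordinates. Put
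\[
\mathfrak a=(a,a,a,a',a',a'),\qquad \mathfrak b=(b,b,b',b',b',b),\qquad \mathfrak c=(b',b',b,b,b,b').
\]
The identity above says that the matrix $M^{(6)}$ of the same instance in the sixth power satisfies
\begin{equation}\label{eq:six}
M^{(6)}(\mathfrak a,\mathfrak b)=M^{(6)}(\mathfrak a,\mathfrak c).
\end{equation}

Call two elements of one list of the sixth power \emph{equivalent} if they have the same values under the unary constraint functions and the same rows under the binary ones. Write $[\mathfrak s]$ for the equivalence class of $\mathfrak s$. For an equivalence class $C$, let $\lambda_C(\varphi)=\sum_{\mathfrak s\in C}\mu(\mathfrak s)\varphi(\mathfrak s)$. A \emph{symmetry} is a permutation of the equivalence classes that preserves the lists and the constraint functions.

\begin{lemm}\label{lem:sym}
For a fixed field $\varphi$, equation \emph{(\ref{eq:six})} holds for all instances if and only if some symmetry preserves the numbers $\lambda_C(\varphi)$, fixes $[\mathfrak a]$, and maps $[\mathfrak b]$ to $[\mathfrak c]$.
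\end{lemm}
\begin{proof}
Both sides of (\ref{eq:six}) are sums over assignments of equivalence classes, weighted by $\lambda_C(\varphi)$. So such a symmetry suffices.

For the converse, put $\nu=\mu\varphi$. Call a function of some variables \emph{expressible} if it is a linear combination of functions obtained from instances by summing out the other variables with weight $\nu$. Expressible functions include the constants and are closed under products and weighted summation. Each has finitely many values, so the indicator of any of its level sets is a polynomial in it, and is expressible too.

For $\mathfrak s,\mathfrak s'$ in the same list, the function
\[
\sum_{f\text{ unary}}\big(f(\mathfrak s)-f(\mathfrak s')\big)^2+\sum_{f\text{ binary}}\sum_{\mathfrak t}\nu(\mathfrak t)\big(f(\mathfrak s,\mathfrak t)-f(\mathfrak s',\mathfrak t)\big)^2,
\]
where $\mathfrak t$ runs through all lists, is expressible. It vanishes exactly on equivalent pairs. Hence the indicator $\delta$ of equivalence is expressible, and so is $\lambda_{[\mathfrak s]}(\varphi)=\sum_{\mathfrak s'}\delta(\mathfrak s,\mathfrak s')\nu(\mathfrak s')$.

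Take a variable $x_C$ for each equivalence class, and two more variables $u,v$. A product of the indicators just obtained expresses that $C\mapsto[x_C]$ is a symmetry preserving the numbers $\lambda_C(\varphi)$, that $[u]=[x_{[\mathfrak a]}]$, and that $[v]=[x_{[\mathfrak b]}]$. Summing out all $x_C$ gives an expressible function of $(u,v)$ that is positive at $(\mathfrak a,\mathfrak b)$. By (\ref{eq:six}) and linearity it is positive at $(\mathfrak a,\mathfrak c)$. This gives the required symmetry.
\end{proof}

Each function $\mm\mapsto\lambda_C(\varphi_{\mm})$ is an explicit linear combination of exponentials $g^{\mm}$ with positive rational vectors $g$. Distinct exponentials are linearly independent, so we can test whether two of these functions are equal. The vectors $g$ generate a torsion-free abelian group, whose group algebra has no zero divisors. The product of all nonzero differences $\lambda_C-\lambda_{C'}$ is therefore nonzero at some field. At that field, $\lambda_C(\varphi)=\lambda_{C'}(\varphi)$ holds only if $\lambda_C=\lambda_{C'}$ identically.

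By Lemma~\ref{lem:sym}, equation (\ref{eq:six}) thus holds for all instances and all fields if and only if some symmetry preserves the \emph{functions} $\lambda_C$, fixes $[\mathfrak a]$, and maps $[\mathfrak b]$ to $[\mathfrak c]$. This is a finite search, and Theorem~\ref{thm:dec} follows.

\section{Proof of Lemma~\ref{lem:aug}}\label{sec:aug}

Let $N_0$ be the product of the numerators and denominators of all nonzero values of $\pi$, $w_0$ and $w_1$. For an odd prime $p\nmid N_0$ we construct a simple graph $G_p$ on $V\times\mathbb{Z}_p^2$ such that
\begin{equation}\label{eq:cong}
L(G_p)\equiv L(G,I)\pmod p.
\end{equation}
Order $V$. For $u<v$ we will choose a set $S_{uv}\subseteq\mathbb{Z}_p^2$, and join $(u,g)$ to $(v,g')$ when $g'-g\in S_{uv}$. Inside the fibre of $v$ we do the same with a set $S_{vv}$ that is a union of some of the $h=(p^2-1)/2$ pairs $\{g,-g\}$ with $g\ne0$. Note that $h$ is a multiple of $p-1$ and exceeds $p-1$.

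Translations of the second coordinate are automorphisms of $G_p$, so they preserve the weight of an assignment. Every nontrivial orbit of assignments has size divisible by $p$. Modulo $p$, only the assignments that are constant on fibres remain. We identify these with maps $\sigma:V\to D$ and compare factors, using $x^{p^2}\equiv x$.

The fibre of $v$ has vertex weight $\pi(\sigma_v)^{p^2}\equiv\pi(\sigma_v)$.

For $u<v$ and $s=|S_{uv}|$, the pairs between the two fibres contribute $(w_1^sw_0^{p^2-s})^{p^2}\equiv w_1^sw_0^{p^2-s}$, evaluated at $(\sigma_u,\sigma_v)$. Let $e=G(u,v)$, and suppose that $I$ has $i$ constraints $\theta^+$ and $j$ constraints $\theta^-$ on this pair.
\begin{itemize}
\item If $i=j=0$, take $s=ep^2$. The contribution is congruent to $w_e$.
\item Otherwise take $1\le s\le p-1$ with $s\equiv e+i-j\pmod{p-1}$. Both exponents are positive, so the contribution vanishes unless the entry is fractional. In every case it is congruent to $w_e(\theta^+)^i(\theta^-)^j$.
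\end{itemize}

If $S_{vv}$ consists of $s$ pairs, the fibre of $v$ contributes $(w_1^sw_0^{h-s})^{p^2}\equiv w_1^sw_0^{h-s}$, evaluated at $(\sigma_v,\sigma_v)$. Define $e,i,j$ as before, for $u=v$.
\begin{itemize}
\item If $i=j=0$, take $s=eh$. This gives $w_e^h\equiv\mathbf{1}[w_e>0]$.
\item Otherwise take $1\le s\le p-1$ with $s\equiv i-j\pmod{p-1}$. This gives $(\theta^+)^i(\theta^-)^j$, which already vanishes when $w_e=0$.
\end{itemize}

This proves (\ref{eq:cong}). After multiplication by a known power of $N_0$, the number $L(G,I)$ is a non-negative integer with polynomially many bits. We recover it by Chinese remaindering from polynomially many primes of polynomial magnitude.

\section{Proof of Lemma~\ref{lem:hard}}\label{sec:hard}

For a pure family $\cL$, call two members of $K=K(\cL)$ \emph{twins} if their rows in $P[K,K]$ are equal. Let $r(\cL)$ be the number of twin classes. Among the complete families that are not balanced, choose $\cL$ with $r=r(\cL)$ as large as possible. Let $\varphi=\varphi_{\mm}$ be a field for which some matrix (\ref{eq:M}) is not block-rank-$1$. We show that $Z(\cdot\,;\varphi)$ is \#P-hard, and then reduce it to $L$.

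\subsection{Hardness under a Fixed Field}\label{sec:gadget}

Let $H_0,U,W$ give the offending matrix $M$. Extend $\nu=\mu\varphi$ multiplicatively to tuples, and put
\[
A(\alpha,\alpha')=\sum_\gamma M(\alpha,\gamma)\,\nu(\gamma)\,M(\alpha',\gamma).
\]
Two rows of $M$ are neither proportional nor orthogonal. They index a principal submatrix of $A$ that is positive and nonsingular, so $A$ is not block-rank-$1$.

Given a graph $J$, create a copy of $U$ for each vertex. For each edge add two copies of $H_0$. They use the copies of $U$ at the two ends, share a new copy of $W$, and have new variables elsewhere. The resulting instance $H$ satisfies $Z(H;\varphi)=Z_{A,\nu}(J)$, which is \#P-hard by Theorem~\ref{thm:bg}.

From now on we assume that every list of $\cL$ occurs in $H$. Adding an isolated variable only multiplies $Z$ by a known positive number.

\subsection{Enforcing the Lists}

Twins in $K=K(\cL)$ cannot be separated by a member of $K$, so each list of $\cL$ is a union of twin classes. The functions $\theta^\pm$ and $\beta$, and hence the fields, do not distinguish twins. Choose a set $R\subseteq K$ of $r$ representatives. We may restrict $\Omega$ to the nodes $(X,a)$ with $a\in X\cap R$, use only constants from $R$, and replace $\pi(a)$ in the definition of $\mu$ by the total weight of the twin class of $a$. This leaves $Z(H;\varphi)$ unchanged. We keep the names $\Omega,\mu,T,\mm$ for the merged objects.

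For each $a\in R$ choose a list $Y_a\in\cL$ that contains $a$. Let $\kk\in\mathbb{N}^\Omega$ be the indicator vector of the nodes $(Y_a,a)$.

\begin{lemm}\label{lem:mix}
There are fixed numbers $\eta_1,\ldots,\eta_\ell>0$ and fixed positive vectors $\mu_1=\mu,\mu_2,\ldots,\mu_\ell$ such that, with an oracle for $L$, one can compute in polynomial time
\[
\Phi(H)=\sum_{j=1}^\ell\eta_j\sum_\sigma F_H(\sigma)\,\mu_j^{\nn}\,q(\nn)\la\nn,\kk\ra,\qquad \nn=\nn(\sigma).
\]
\end{lemm}
\begin{proof}
We build an augmented graph on the variables of $H$ and on one \emph{marker} $v_a$ for each $a\in R$. Put $X(v_a)=Y_a$. Whenever at least one of $u,v$ is a variable of $H$, including the case $u=v$, set $G(u,v)=c(X(u),X(v))$. Include the constraints of $H$, with each constant $a$ replaced by its marker. If the row $P[a,X(v)]$ is entirely fractional, also put both $\theta^+$ and $\theta^-$ on the pair $v_av$.

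On a pair of markers we can place $w_0$, $w_1$, or $w_0(\theta^+)^i$ with $i\ge1$. These span all functions of the corresponding entry of $P$. Indeed, the last kind spans the functions supported on fractional values, by a Vandermonde argument, and the first two add the values $0$ and $1$. The same holds for the diagonal entry at one marker, with $\mathbf{1}[w_e>0]$ in place of $w_e$. By Lemma~\ref{lem:aug}, a fixed linear combination of queries therefore gives
\[
\sum_\rho\ \prod_{a\in R}\pi(\rho(a))\cdot N_\rho(H).
\]
Here $\rho$ ranges over the maps $R\to D$ with $P(\rho(a),\rho(a'))=P(a,a')$ for all $a,a'\in R$. The number $N_\rho(H)$ is the sum, over all maps from the variables of $H$ to $D$, of the product of the factors that involve these variables, with each $v_a$ set to $\rho(a)$.

Fix $\rho$. Consider systems with $S=\cL$, $\varepsilon=c$ and $A=\rho(R)$, where $E_{X,\rho(a)}$ consists of those of $0,1$ that do not occur in $P[a,X]$. This is well defined because $\rho$ is injective, the rows of $P[R,R]$ being distinct. In a nonzero term of $N_\rho(H)$, the marker factors put each variable with list $X$ into $D_X$. The factors on pairs of variables and on the diagonal ensure that the sets of values used form a system.

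Inclusion and exclusion over the maximal systems now express $N_\rho(H)$ as a fixed signed sum of terms $N_\rho(H;Q)$. In such a term, $Q$ is an intersection of maximal systems, and the variables with list $X$ are restricted to $Q_X$. If some $Q_X$ is empty, the term is zero. Otherwise $Q$ is closed and $\rho(R)\subseteq K(Q)$ by Lemma~\ref{lem:closed}, so $r(Q)\ge r$.

\emph{Case 1: $r(Q)>r$.} By Lemma~\ref{lem:complete} and the choice of $\cL$, the lists of $Q$ belong to a balanced complete family with the same set $K(Q)$. The diagonal indicators equal $1$ on $Q$. Lemma~\ref{lem:box}, with the markers pinned, computes $N_\rho(H;Q)$. We subtract all these terms.

\emph{Case 2: $r(Q)=r$.} Every twin class of $K(Q)$ contains exactly one $\rho(a)$. Call this class $C_a$. The block $P[C_a,C_{a'}]$ is constant and equal to $P(a,a')$. So an element of $C_a$ lies in $D_X$ if and only if no member of $R$ separates $a$ from $X$. Since $\cL$ is closed and every member of $K$ has a twin in $R$, this is equivalent to $a\in X$. It follows that
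\[
Q^*_X=\bigcup_{a\in X\cap R}C_a\qquad(X\in\cL)
\]
is a system. Any system that contains $Q$ has all its values in $K(Q)$, and is thus contained in $Q^*$. So $Q^*$ is the only maximal system that contains $Q$. Consequently $Q=Q^*$, and this term occurs exactly once, with a plus sign.

Group the values in this term by the classes $C_a$. By (\ref{eq:mf}),
\[
N_\rho(H;Q)=\sum_\sigma F_H(\sigma)\,\mu'^{\,\nn}q(\nn)\la\nn,\kk\ra,\qquad
\mu'(\omega)=\frac{\sum_{b\in C_a}\pi(b)}{\sqrt{\beta(\omega,\omega)}}\ \text{ for }\omega=(X,a),
\]
where $\la\nn,\kk\ra$ is the contribution of the markers.

The terms of Case 2 therefore add up to an expression of the stated form. It remains to find one with $\mu'=\mu$. Let $\rho$ be the inclusion of $R$ in $D$. The tuple $Q_X=X$ is a system with $K(Q)=K$. The argument of Case 2 applies to it and gives $Q^*=Q$. So it is maximal, and its term has $\mu'=\mu$.
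\end{proof}

\subsection{Removing the Mean Field}

We first pin additional variables. Let $X\in\cL$. Distinct $b,b'\in X\cap R$ satisfy $P(a,b)\ne P(a,b')$ for some $a\in R$. Since $P[a,X]$ is pure, one of these two entries is fractional, and so $\theta^+(a,b)\ne\theta^+(a,b')$. The functions $\theta^+(a,\cdot)$ thus separate the points of $X\cap R$. The indicator of each point is therefore a fixed linear combination of products of them, the empty product included.

Given $\bt\in\mathbb{N}^\Omega$, add to $H$, for each node $\omega=(X,a)$, exactly $t_\omega$ new variables with list $X$, each carrying the indicator of $a$. Expand the indicators. The new variables of one node are interchangeable, so the multinomial theorem leaves only polynomially many different instances. Lemma~\ref{lem:mix} and (\ref{eq:q}) then give the value
\[
\sum_j\eta_j\sum_\sigma F_H(\sigma)\mu_j^{\nn+\bt}q(\nn+\bt)\la\nn+\bt,\kk\ra
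=q(\bt)\la\bt,\kk\ra\sum_b S_b\,b^{\bt},
\]
where $b$ ranges over the polynomially many vectors $\mu_j\varphi_{\nn}$, and
\[
S_b=\sum_{(j,\sigma):\ \mu_j\varphi_{\nn}=b}\eta_jF_H(\sigma)\,\mu_j^{\nn}q(\nn)\la\nn,\kk\ra.
\]
By Lemma~\ref{lem:interp} we obtain every $S_b$.

Different indices $j$ may contribute to the same $b$, but this does no harm. Let $\Lambda$ be the set of $j$ with $\mu_j\in\mu T$. It contains $1$. For $j\in\Lambda$ fix $\mm_j$ with $\mu_j=\mu\varphi_{\mm_j}$. A vector $b=\mu_j\varphi_{\nn}$ lies in $\mu T$ exactly when $j\in\Lambda$. In that case $b=\mu\psi$ with $\psi=\varphi_{\nn+\mm_j}$, and we can compute $q(\psi)=q(\nn+\mm_j)$. By (\ref{eq:q}),
\[
\frac{\mu_j^{\nn}q(\nn)}{q(\psi)}=\frac{\mu^{\nn}}{q(\mm_j)},\qquad\text{and}\qquad
\la\nn,\kk\ra\,\psi^{\mm-\kk}=\la\nn,\mm\ra\la\mm_j,\mm-\kk\ra.
\]
Summing over the vectors $b=\mu\psi$ with $\psi\in T$, we conclude that
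\[
\sum_{\psi}\frac{\psi^{\mm-\kk}}{q(\psi)}\,S_{\mu\psi}
=\Bigg(\sum_{j\in\Lambda}\frac{\eta_j\la\mm_j,\mm-\kk\ra}{q(\mm_j)}\Bigg)\cdot Z(H;\varphi_{\mm}).
\]
The factor in parentheses is a positive constant. So $Z(\cdot\,;\varphi)$ reduces to $L$, and Lemma~\ref{lem:hard} is proved.

\section{Equivalence of Balance and Block-Rank-1 Odds}\label{sec:odds}

\begin{proof}[Proof of Theorem~\ref{thm:odds}]
As $P$ has no entry $1$, the matrix of odds is $\theta^+$, and $\{D\}$ is a complete family. The instance with one constraint $\theta^+$ shows that balance forces $\theta^+$ to be block-rank-$1$.

Conversely, suppose that $\theta^+$ is block-rank-$1$. Then $\theta^-$ is block-rank-$1$ with the same blocks. By symmetry, the row sets and the column sets of the blocks form the same collection of disjoint \emph{parts}, and the blocks pair these parts by an involution.

Consider a connected instance with at least two variables, with arbitrary lists and vertex weights. In an assignment of nonzero weight, the part of any one variable determines the parts of all the others. Once the parts are fixed, the weight is a product of one-variable functions. If $U$ and $W$ both meet the instance, then $M$ is thus a direct sum of non-negative matrices of rank at most one, padded with zeros. If one of them does not, the instance contributes a single row or column, as does an isolated variable. For a general instance, $M$ is the Kronecker product of the contributions of its components. Kronecker products of block-rank-$1$ matrices are block-rank-$1$, so every complete family is balanced.
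\end{proof}

We close with a model whose hardness is detected by a nontrivial field. Let $D$ be the disjoint union of $X=\{0,1\}^2$ and $Y=\{0,1\}$, with $\pi$ uniform. For $x,x'\in X$ and $y,y'\in Y$ put
\[
P(y,y')=1,\qquad
P(x,x')=\begin{cases}1/2&x_1\ne x'_1,\\0&x_1=x'_1,\end{cases}\qquad
P(x,y)=\begin{cases}1/2&x_2=y,\ x_1=0,\\2/3&x_2=y,\ x_1=1,\\0&x_2\ne y.\end{cases}
\]
The family $\{X,Y\}$ is complete, and $\mu$ is constant. Split each variable with list $X$ into its two bits. Every constraint then becomes a product of equalities, disequalities and one-bit weights. By the argument just given, all matrices (\ref{eq:M}) of this family are block-rank-$1$ under the trivial field.

Now take the field $\beta(\cdot,(Y,0))$. Let $H$ be a path of two constraints $\theta^+$ with lists $X,X,Y$, and let $U$ and $W$ be its two ends. Up to a common factor, the distinct rows of $M$ are $(1/2,\,1)$ and $(2/3,\,2)$. They are neither proportional nor orthogonal, so the likelihood of this model is \#P-hard.

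\end{document}
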